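\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{A short proof of the classification of genus two $(1,1)$-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57K10}
\keywords{$(1,1)$-knots, genus two knots, Seifert surfaces, vertical bandings.}

\begin{abstract}
Eudave-Mu\~noz, Manjarrez-Guti\'errez and Ram\'{\i}rez-Losada showed that a genus two $(1,1)$-knot is a torus knot, a satellite, or a vertical banding of two simpler knots. We give a proof in which one Euler characteristic count replaces their case analysis of saddles. The count works in every genus $g$: a minimal Seifert surface consists of $2g-1$ vertical bands and $g$ annuli. It also determines the satellites of genus two, for which the earlier list has to be enlarged.
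\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A $(1,1)$-decomposition of a knot in $S^3$ is a Heegaard torus which cuts the knot into two arcs, each trivial in the solid torus containing it. A knot with such a decomposition is a $(1,1)$-knot. Examples are torus knots, 2-bridge knots, and the satellites of tunnel number one, described by Morimoto and Sakuma \cite{MS} and by Eudave-Mu\~noz \cite{Eu}. The $(1,1)$-knots of genus one were determined by Goda and Teragaito \cite{GT} and Matsuda \cite{Ma}, and those of crosscap number two by Ram\'{\i}rez-Losada and Valdez-S\'anchez \cite{RV}. Genus two is due to Eudave-Mu\~noz, Manjarrez-Guti\'errez and Ram\'{\i}rez-Losada \cite{EMR}. When the knot is neither a torus knot nor a satellite, they split each genus two Seifert surface into two standard pieces, and deduce that the knot is a vertical banding. Their proof starts from a Morse position of minimal complexity \cite[Lemma 4.1]{RV}, and examines nine sequences of saddles against three configurations in the solid tori.

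Here we reprove that classification without the lemma of \cite{RV} and without listing sequences of saddles. Take a Seifert surface $F$ of minimal genus $g$ in an unsimplified Morse position. Each level torus meets $F$ in one arc and some circles, and we follow only the arc. We select $k$ of the moments at which it changes. Each of them accounts for $-1$ in $\chi(F)$, so $k\le 2g$. From these $k$ changes alone one can build a Seifert surface of genus $k/2$, so $k\geq 2g$. Equality forces the rest of $F$ to consist of disks and annuli, which are easy to straighten.

Recording the saddles that change the level arcs is the method of Hatcher and Thurston \cite{HT} and of Floyd and Hatcher \cite{FH}. Paths of arcs in a Heegaard torus were used by Cho, McCullough and Seo \cite{CMS} to put $(1,1)$-knots in level position. The pieces and the vertical bandings come from \cite{EMR}, and detecting satellites by a vertical annulus comes from \cite{Ma,RV,EMR}. The new step is the comparison of $F$ with the rebuilt surface.

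Section \ref{sec2} builds surfaces from paths of arcs, and Section \ref{sec3} gives the normal form in every genus. The classification is Theorems \ref{pieces} and \ref{banding} of Section \ref{sec4}. Two conventions in the arXiv version of \cite{EMR} cannot be taken literally, and Remark \ref{reading} says how we read them. Section \ref{sec5} treats satellites. The list printed in \cite{EMR} for that case is incomplete, and we prove a corrected one. The genera of all these satellites have been computed by other methods in \cite{HM,EMRR}.

\section{$(1,1)$-decompositions}\label{sec2}

Identify the complement of the cores of the two Heegaard solid tori with $S\times\R$, where $S$ is a torus. Let $h$ be the height function and $S_t=S\times\{t\}$. Let $H_0$ be the solid torus below $S_0$ and $H_1$ the one above $S_1$. Their meridians are $\mu$ and $\lambda$ respectively, and the slope $(p,q)$ is that of $p\mu+q\lambda$. A curve in $S$ is called essential if it bounds no disk in $S$.

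Throughout, $K$ is a nontrivial $(1,1)$-knot. We place it so that $h|K$ has one minimum and one maximum, and $K\cap(S\times[0,1])=\{x,y\}\times[0,1]$. For $0\le t\le1$, this product identifies $S_t$ with $S$, and the solid tori below and above $S_t$ with $H_0$ and $H_1$.

An \emph{arc} is an embedded arc in $S$ oriented from $x$ to $y$, taken up to isotopy fixing its ends. It is \emph{lower} if together with $K\cap H_0$ it bounds a disk in $H_0$, called a cancelling disk. \emph{Upper} arcs are defined in the same way with $H_1$. As $K$ is nontrivial, no arc is both. Arcs $a,a'$ are \emph{adjacent} if they can be drawn so that $a\cup a'$ is an essential simple closed curve. Since $S-a$ is a once-punctured torus,
\begin{equation}\label{unique}
\text{essential curves of equal slope in $S-a$ are isotopic in $S-a$.}
\end{equation}

A band or an annulus in $S\times[s,t]$ is \emph{vertical} if it meets every level in one arc or in one essential curve, respectively. A vertical band may twist and wind around $S$.

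We use the following standard facts. Minimal genus Seifert surfaces are incompressible. In a solid torus, a properly embedded annulus with essential, non-meridional boundary is parallel into the boundary, and it is parallel to both sides if its boundary curves are longitudes. Finally, let $P$ be a compact orientable surface with boundary. By \cite[Section 3]{W}:
\begin{description}
\item[(W1)] an incompressible annulus in $P\times I$ with boundary in one end is parallel into that end;
\item[(W2)] a disk meeting $\bd P\times I$ in two monotone spanning arcs, or a family of disjoint incompressible annuli joining the two ends, can be made vertical by an isotopy fixing the boundary.
\end{description}

\begin{lemma}\label{disk}
Let $a,a'$ be adjacent arcs in $S_t$, and let $c=a\cup a'$.
\begin{enumerate}
\item If an essential curve in $S_t-c$ bounds a disk in $S^3-(K\cup c)$, then $a$ and $a'$ are both lower or both upper.
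\item If $a$ is lower and $c$ has slope $\mu$, then $a'$ is lower. The same holds for upper arcs and $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, an arc which misses a meridian disk $D\subset H_0-K$ is lower. Indeed, surgery along innermost circles and outermost arcs of $D$ makes some cancelling disk disjoint from $D$. So $K\cap H_0$ is trivial in the ball obtained by cutting along $D$, and it is parallel to every arc in the boundary sphere with the same ends.

In (1), the disk meets $S_t$ in circles of the annulus $S_t-c$. Remove the inessential ones by surgery. An innermost subdisk is then a meridian disk, on one side of $S_t$, which misses $K$, $a$ and $a'$. In (2), take a meridian disk which misses a cancelling disk for $a$. By (\ref{unique}), its boundary can be moved off $c$.
\end{proof}

\begin{definition}
A \emph{chain} of length $k$ is a sequence of arcs $a_0,\dots,a_k$ in which consecutive arcs are adjacent, $a_0$ is lower and $a_k$ is upper. Put
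\[
c_j=a_{j-1}\cup a_j,\qquad w_j=[a_0-a_j]\in H_1(S).
\]
The chain is \emph{balanced} if $w_k=0$ and, for $1\le j\le k$, both $w_{j-1}$ and $w_j$ are multiples of $[c_j]$.
\end{definition}

\begin{lemma}\label{model}
If $K$ has a balanced chain of length $k$, then $2g(K)\le k$.
\end{lemma}

\begin{proof}
Write $w_j$ as $n_j\ge0$ times a primitive class. Let $\Gamma_j$ consist of $a_j$ and $n_j$ parallel, coherently oriented curves in $S-a_j$ of total class $w_j$. By (\ref{unique}), this determines $\Gamma_j$ up to isotopy. Since $w_j-w_{j-1}=\pm[c_j]$, balance gives $n_j=n_{j-1}\pm1$.

Suppose $n_j=n_{j-1}+1$. The curves of $\Gamma_{j-1}$ have the slope of $c_j$, so by (\ref{unique}) we can move them off $c_j$. One oriented saddle changes $a_{j-1}$ into $a_j$ together with a parallel copy of $c_j$, of class $w_j-w_{j-1}$. The result is $\Gamma_j$. If $n_j=n_{j-1}-1$, do the same upside down.

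Stack these $k$ cobordisms in $S\times[0,1]$. Since $\Gamma_0=a_0$ and $\Gamma_k=a_k$, two cancelling disks complete an oriented surface bounded by $K$. It is connected, because every circle is split off from the arc, and its Euler characteristic is $1-k$.
\end{proof}

\section{Morse position for minimal genus surfaces for $(1,1)$-knots}\label{sec3}

Let $F$ be a Seifert surface for $K$ of minimal genus $g$. Rotate $F$ about $K$ near the two critical points of $K$, until they are a local minimum and a local maximum of $h|F$. Take $S_0$ and $S_1$ very close to these points, and make $h|F$ a Morse function between them, with distinct critical values. A regular level meets $F$ in one arc and some circles. We orient them as part of the boundary of the surface below, with the arc running from $x$ to $y$. The arcs in $S_0$ and $S_1$ cut cancelling disks from $F$, so they are lower and upper respectively.

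The arc can change only at a saddle lying on it. As $F$ is orientable, such a saddle splits a circle from the arc or merges a circle into it. Flatten each of these saddles to a level annulus $N\subset F$. One boundary curve of $N$ is $a\cup a'$, where $a$ is the arc arriving from below and $a'$ is the arc leaving upwards. We call the other boundary curve the \emph{rim}. If $a\cup a'$ is inessential, then $a$ and $a'$ are isotopic. Otherwise they are adjacent, and we call $N$ a \emph{turn}.

The turns, read upwards, give a chain. Discard the arcs before the last lower arc, and then the arcs after the first remaining upper arc. This leaves a chain $a_0,\dots,a_k$, with $k\ge1$, in which \emph{only $a_0$ is lower and only $a_k$ is upper}. Let $N_j\subset S_{t_j}$ be the turn from $a_{j-1}$ to $a_j$. Let $r_j$ be its rim, and let $B_j$ be the open annulus $S_{t_j}-N_j$. Lemma \ref{disk} gives:
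\begin{description}
\item[(A)] $c_1$ does not have slope $\mu$, and $c_k$ does not have slope $\lambda$;
\item[(B)] neither $r_j$ nor an essential circle of $F\cap B_j$ bounds a disk in $F$.
\end{description}
For (B), observe that such a disk misses $K$. It therefore misses $c_j$, which meets $K$ and does not meet the boundary of the disk.

\begin{lemma}\label{count}
The chain $a_0,\dots,a_k$ is balanced, and $k=2g$. The complement of $N_1\cup\dots\cup N_k$ in $F$ consists of disks $\Sigma_0,\dots,\Sigma_k$ meeting $K$, and $g$ annuli bounded by $r_1,\dots,r_k$. Every other rim bounds a disk in $F$.
\end{lemma}

\begin{proof}
The part of $F$ between two regular levels shows that the class of the arc plus the circles in $H_1(S,\{x,y\})$ does not depend on the level. Let $z_{j-1}$ and $z_j$ be the total classes of the circles just below and just above $t_j$. The notation is consistent because the arc does not change between consecutive turns, and we have $z_j-z_0=w_j$. Both $z_{j-1}$ and $z_j$ are multiples of $[c_j]$, since these circles can be projected off $c_j$.

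Just below $t_1$ the arc is lower. A cancelling disk and the part of $F$ below that level show that $z_0$ vanishes in $H_1(H_0)$. Thus $z_0$ is a multiple of both $\mu$ and $[c_1]$, and $z_0=0$ by (A). Similarly $z_k=0$. So the chain is balanced, and $2g\le k$ by Lemma \ref{model}.

The strips swept out by the arc, the two cancelling disks, and all the flattened saddles form a planar subsurface of $F$, bounded by $K$ and the rims. Fill in each rim that bounds a disk in $F$. We obtain a disk with $k'$ holes $R\subset F$, where $k'\ge k$ by (B). No component of $F-R$ is a disk, so
\[
1-2g=\chi(F)=1-k'+\chi(F-R)\le 1-k\le 1-2g.
\]
Hence $k'=k=2g$, and every component of $F-R$ is an annulus. Removing the $N_j$ from $R$ leaves the disks $\Sigma_j$.
\end{proof}

In particular, $2g(K)$ is the least length of a balanced chain. It remains to straighten the disks and annuli.

\begin{theorem}\label{normal}
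Let $F$ be a Seifert surface of minimal genus $g$ for a nontrivial $(1,1)$-knot, and let $k=2g$. After an isotopy, $F$ is the union of vertical bands $b_1,\dots,b_{k-1}$ and $g$ annuli, as follows.
\begin{enumerate}
\item The annuli are bounded by the curves $c_j\subset S_{t_j}$ of the chain above, and $b_j$ joins $a_j\subset c_j$ to $a_j\subset c_{j+1}$.
\item Between consecutive levels $t_j$, the annuli consist of vertical annuli.
\item Below $S_{t_1}$ they consist of \emph{caps}, that is, annuli parallel to annuli of $S_{t_1}$ containing $c_1$ in their interiors. There are no caps unless the slope $(p,q)$ of $c_1$ has $|q|\ge2$. The same holds above $S_{t_k}$, with $c_k$ and $|p|\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Remove the inessential circles of $F\cap B_j$ by innermost disk exchanges, using incompressibility. The disks of $F$ involved miss $K$ and hence all the $N_i$. Therefore (B) and the decomposition of Lemma \ref{count} persist.

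By (B), no remaining circle lies in one of the disks $\Sigma_i$. So $\Sigma_0$ and $\Sigma_k$ are cancelling disks, and we shrink them onto $a_0$ and $a_k$, moving $K$ with them. Each other $\Sigma_j$ lies in $S\times[t_j,t_{j+1}]$. By (W2), applied in the exterior of the two strands of $K$, it becomes a vertical band $b_j$. The complement of $b_j$ in this slab is a product $(S-a_j)\times I$.

The circles cut the annuli of Lemma \ref{count} into smaller annuli with essential boundary. Let $A$ be one with both boundary curves in the same level $S_{t_j}$. Then $A$ is parallel to an annulus $A'\subset S_{t_j}$. In a slab this follows from (W1), and there $A'$ misses the band, so it misses $c_j$. In the two solid tori it follows from (A). We use two moves.

\emph{Suppose $A'$ misses $c_j$.} Any part of $F$ between $A$ and $A'$ consists of annuli of the same kind, so we may take $A$ innermost. Push $A$ across $A'$. If $r_j\subset\bd A$, push it only onto $A'$, which enlarges $N_j$.

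\emph{Suppose $A'$ contains $c_j$, and $r_j\subset\bd A$.} Then $A$ lies in one of the solid tori, and $A'=N_j\cup A''$, where $A''$ is on the other side of $c_j$. The first move clears the region between $A$ and $A'$. Now swing $N_j\cup A$ about $c_j$, across this region, onto $A''$. This is the new $N_j$.

Each move lowers the number of circles in the $B_j$, so the process stops. At that point only caps remain in the solid tori. None has longitudinal boundary, since it would also be parallel to an annulus missing $c_j$. In the slabs every annulus joins the two ends, and (W2) makes these annuli vertical. Finally, tilt each $N_j$ so that it becomes part of the vertical annulus attached to its rim.
\end{proof}

\section{Classification of genus two non-satellite $(1,1)$-knots}\label{sec4}

We recall the constructions of \cite{EMR}. Place two $(1,1)$-knots $K_1,K_2$ in disjoint slabs of $S\times\R$, with $K_1$ below $K_2$, and with the top arc of $K_1$ and the bottom arc of $K_2$ level. Their band sum along a vertical band $b$ joining these arcs is the \emph{vertical banding} $K_1\vee_bK_2$.

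Let $t_1<t_2<1/2$. A \emph{piece} below $S_{1/2}$ has two curves $c_1\subset S_{t_1}$ and $c_2\subset S_{t_2}$ of the same slope. It has one vertical band from $c_1$ to $c_2$, another from $c_2$ to $S_{1/2}$, and the following annuli.

\emph{Type $P1$.} The slope is $(1,q)$, with $|q|\ge2$. There is one cap below $S_{t_1}$. Three vertical annuli rise from $c_1$ and from the two boundary curves of the cap. One of them ends at $c_2$, and the other two reach $S_{1/2}$.

\emph{Type $P2$.} The slope is $(1,q)$, with $q\ne0$. Two vertical annuli rise from $c_1$ and $c_2$ to $S_{1/2}$.

\emph{Type $P3$.} The slope is $(p,q)$, with $q\neq0$. One vertical annulus joins $c_1$ to $c_2$.

\emph{Types $P2'$ and $P3'$} are the last two configurations placed upside down above $S_{1/2}$. The slope is $(1,q)$ with $q\ne0$ for $P2'$, and $(p,q)$ with $p\ne0$ for $P3'$.

Bands attached to the same curve can be narrowed to be disjoint, as they are in \cite{EMR}. The next lemma is the spanning annulus argument of \cite{Ma,RV,EMR}.

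\begin{lemma}\label{annulus}
Suppose that $c_i,\dots,c_j$ in Theorem \ref{normal} have the same slope $(p,q)$. After a level-preserving isotopy, these curves and the bands between them lie in $V\times\R$, where $V\subset S$ is an annulus of slope $(p,q)$. If $|p|,|q|\ge2$, then the knot $J$ obtained by banding these curves is trivial, or is a core of $V\times\R$, or is a satellite.
\end{lemma}

\begin{proof}
Take a disjoint parallel copy of each curve in its level. By (\ref{unique}), consecutive copies cobound a vertical annulus missing the band. Straighten the union of these annuli and let $V\times\R$ be its complement.

If $|p|,|q|\ge2$, this solid torus is knotted. So $J$ is a satellite unless it is a core or lies in a ball in $V\times\R$. In the last case, its knot type does not change when we re-embed $V\times\R$ in $\R^2\times\R$ by a planar embedding of $V$. There a perturbation of $J$ has only one maximum, so $J$ is trivial.
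\end{proof}

\begin{theorem}\label{pieces}
Let $K$ be a genus two $(1,1)$-knot which is neither a torus knot nor a satellite, and let $F$ be any genus two Seifert surface for $K$. Up to isotopy and exchanging $H_0$ with $H_1$, the surface $F$ is the union of two pieces, of types
\begin{enumerate}
\item $P1$ and $P2'$, or
\item $P2$ and $P2'$, or
\item $P3$ and $P3'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem \ref{normal}, with $t_2<1/2<t_3$. For $j=1,2,3$, let $n_j$ be the number of vertical annuli between $t_j$ and $t_{j+1}$. Let $n_0$ and $n_4$ be twice the numbers of lower and upper caps. Exactly one annulus starts or ends at each level $t_j$, namely at $c_j$, and no cap ends on $c_1$ or $c_4$. Thus
\[
n_1=n_0+1,\qquad n_3=n_4+1,\qquad |n_2-n_1|=|n_2-n_3|=1.
\]
If $n_2=0$, then $n_1=n_3=1$ and there are no caps. With (A), this is case (3).

Otherwise $n_1,n_2,n_3$ are all positive, so the four curves $c_j$ have a common slope $(p,q)$. By (A), $pq\ne0$. By Lemma \ref{annulus}, $|p|$ and $|q|$ are not both at least $2$. Exchanging $H_0$ and $H_1$ if necessary, we may take $p=1$. Then there are no upper caps, so $n_3=1$ and $n_2=2$, and the upper half of $F$ has type $P2'$. Finally, $n_1$ is $1$ or $3$. If $n_1=1$, the lower half has type $P2$. If $n_1=3$, there is one lower cap, so $|q|\geq2$ and the lower half has type $P1$.
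\end{proof}

Following \cite{EMR}, write $b(l,m)$ for the 2-bridge knot bounding the plumbing of two unknotted bands with $l$ and $m$ half-twists.

\begin{theorem}\label{banding}
A knot $K$ as in Theorem \ref{pieces} is a vertical banding $K_1\vee_bK_2$ for which one of the following holds.
\begin{enumerate}
\item Each of $K_1,K_2$ is a genus one 2-bridge knot, a genus one satellite $(1,1)$-knot, or a trivial knot. The knot $K_1$ is trivial only if the lower piece has slope $\lambda$, and $K_2$ only if the upper piece has slope $\mu$.
\item $K_1=b(l_1,2q)$ and $K_2=b(l_2,2q)$, with $l_1,l_2$ odd and $q\ne0$. Both are 2-bridge knots bounding once-punctured Klein bottles.
\end{enumerate}
\end{theorem}

\begin{proof}
Band $c_1$ to $c_2$ along $b_1$ to obtain $K_1$, and $c_3$ to $c_4$ along $b_3$ to obtain $K_2$. Then $K=K_1\vee_{b_2}K_2$.

Let $(p,q)$ be the slope of $c_1$ and $c_2$. By Lemma \ref{annulus}, we may assume that they are copies of the core $c$ of $V$, and that $b_1\subset V\times[t_1,t_2]$. The center line of $b_1$ is the graph of a path in $V$. By sliding its upper end along $c_2$, we can deform this path to a constant one. So $b_1$ becomes a narrow straight band with some number $l$ of half-twists. We have $l\ne0$, since otherwise $a_2=a_0$ would be lower.

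Let $E$ be the annulus $c\times[t_1,t_2]$, with its interior pushed slightly off $b_1$. Its core is the $(p,q)$ torus knot, and it has $2pq$ half-twists. The surface $E\cup b_1$ is bounded by $K_1$, and it is the plumbing of $E$ with an unknotted band having $l$ half-twists. If $|p|\le1$ or $|q|\le1$, then $E$ is unknotted and $K_1=b(l,2pq)$.

Suppose $l$ is even. Then $E\cup b_1$ is a once-punctured torus whose Seifert matrix has determinant $\pm pql/2$. So $K_1$ has genus one if $pq\ne0$. If $pq=0$, then $K_1$ is trivial, and the slope is $\lambda$ by (A). If $|p|,|q|\ge2$, then $K_1$ is a satellite by Lemma \ref{annulus}, since its winding number in $V\times\R$ is zero.

If $l$ is odd, then $E\cup b_1$ is a once-punctured Klein bottle, and the class of $K_1$ in $H_1(S\times\R)$ is $\pm2[c]$ instead of $0$.

The same discussion applies to $K_2$. The classes of $K_1$ and $K_2$ are both $\pm w_2$, because $w_4=0$. Hence the two twisting numbers have the same parity. If they are even, we have (1). In case (3) of Theorem \ref{pieces}, $K_1$ bounds a subsurface of $F$ in $S\times\R$, so they are even. Thus if they are odd, all four curves have one slope $(1,q)$, and we have (2).
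\end{proof}

\begin{remark}\label{reading}
These are the two theorems of \cite[Section 4]{EMR}, read as they are proved there.

(i) The printed definitions give $P2$ a slope $(1,q)$ and $P2'$ a slope $(p,1)$, with $|p|,|q|\ge2$. Such pieces cannot be glued, because they must share two curves. The proofs in \cite{EMR} use a common slope, and their Case C2 rules out only $|p|,|q|\ge2$. We have defined $P2$ and $P2'$ accordingly, and we do not claim that $q=\pm1$ can be excluded.

(ii) The knots $b(l,2q)$ with $l$ odd are called cross cap number two 2-bridge knots in \cite{EMR}. That name has to include the members with $l=\pm1$, which also bound M\"obius bands. The other four items of the list in \cite{EMR} make up case (1) of Theorem \ref{banding}.
\end{remark}

\section{Satellite genus two knots}\label{sec5}

Let $L=L_1\cup L_2$ be the 2-bridge link of type $(\alpha,\beta)$, with $\alpha\ge4$, and let $K_0$ be the $(p,q)$ torus knot, with $|p|,|q|\ge2$. Identify the exterior $E(L_2)$ with $N(K_0)$, preserving orientation, so that the meridian of $L_2$ becomes a regular fiber of $E(K_0)$. The image of $L_1$ is denoted by $K(\alpha,\beta;p,q)$. By \cite{MS}, these are all the satellite knots of tunnel number one, so they include all satellite $(1,1)$-knots.

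In our coordinates, the bridge sphere of $L$ minus its two points on $L_2$ is an annulus $V$, and $S^3-L_2=V\times\R$. The identification places $V$ in $S$ with slope $(p,q)$, and it puts $L_1$ in $(1,1)$-position. We write $[e_1,e_2,\dots]$ for $e_1-1/(e_2-\cdots)$.

\begin{theorem}\label{satellite}
The knot $K=K(\alpha,\beta;p,q)$ has genus two if and only if $L$ is given by a continued fraction
\[
[2,m_1,2,m_2,2,m_3,2]
\]
in which no $m_j$ equals $1$, and $(m_1,m_2,m_3)$ is congruent modulo $2$ to $(0,1,0)$, $(1,0,1)$ or $(1,1,1)$.
\end{theorem}

\begin{lemma}\label{inside}
If $g(K)\le2$, then $\lk(L_1,L_2)=0$, and $K$ has a minimal genus Seifert surface in $N(K_0)$.
\end{lemma}

\begin{proof}
Let $\ell=\lk(L_1,L_2)$. Isotope a minimal genus surface $F$ so that it meets the incompressible torus $T=\bd N(K_0)$ in curves which bound no disk in $T$ or in $F$. No piece of $F-T$ is a disk, so $-\chi(F\cap E(L))\le3$.

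Suppose $\ell\ne0$. We use the Thurston norm on $H^1(E(L))$. It is the least value of $-\chi$ on dual surfaces, with spheres and disks ignored, and it is a seminorm \cite{Th}. Let $\phi_1,\phi_2$ be the basis dual to the meridians. A symmetry of $L$ exchanges its components \cite[Chapter 12]{BZ}, so $\|\phi_1\|=\|\phi_2\|=\nu$.

A surface dual to $\phi_1$ has as essential boundary an odd number of longitudes of $L_1$ and some meridians of $L_2$. If $\nu=0$, we would get a disk or an annulus with exactly one such longitude. Then $L_1$ would bound a disk meeting $L_2$ at most once, and $L$ would be trivial or a Hopf link. Hence $\nu\ge1$.

A regular fiber links $K$ exactly $\pm\ell pq$ times, so $F\cap E(L)$ is dual to $\phi_1\pm\ell pq\,\phi_2$. This gives the contradiction
\[
3\ge\|\phi_1\pm\ell pq\,\phi_2\|\ge(|\ell pq|-1)\nu\ge5 .
\]

So $\ell=0$, and $F\cap T$ is null-homologous in $T$. Replace $F\cap E(K_0)$ by nested annuli near $T$ joining oppositely oriented curves, and discard closed components. This does not increase the genus.
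\end{proof}

\begin{proof}[Proof of Theorem \ref{satellite}]
We use the usual description of arcs in the four-punctured sphere by slopes, as in \cite{HT}. Arcs from $x$ to $y$ in $V$ correspond to primitive vectors $\pm v\in\Z^2$ in one class modulo $2$. Two arcs are adjacent exactly when their determinant is $\pm2$.

Given a path of adjacent arcs $a_0,\dots,a_k$ in $V$, choose their vectors with $\det(v_{j-1},v_j)=2$, and put $u_j=(v_{j-1}+v_j)/2$. Consecutive terms of $v_0,u_1,v_1,\dots,u_k,v_k$ have determinant $1$. So there are integers $m_j$ with
\[
v_{j-1}+v_j=2u_j,\qquad u_j+u_{j+1}=m_jv_j .
\]
These are the recurrences for the convergents of $[2,m_1,2,\dots,m_{k-1},2]$. Thus paths from the lower bridge of $L_1$ to its upper bridge correspond to expansions of this form for $L$. Eliminating the $u_j$ gives
\[
v_{j+1}=(2m_j-2)v_j-v_{j-1}.
\]
So the path backtracks at $a_j$ exactly when $m_j=1$. If it never backtracks, then $|\det(v_0,v_j)|$ is strictly increasing. Hence the adjacency graph in $V$ has no cycles, and a path without backtracking is determined by its ends. All steps have slope $(p,q)$, so a path between the bridges is a balanced chain exactly when $w_k=0$, that is, when $\lk(L_1,L_2)=0$.

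In the 4-plat diagram of $[2,m_1,2,m_2,2,m_3,2]$, each displayed $2$ is a clasp of $L_2$ with one of the two oppositely oriented strands of $L_1$. Each $m_j$ counts half-twists of these two strands. With $s_j=(-1)^{m_j}$, we get
\[
\pm\lk(L_1,L_2)=1+s_1+s_1s_2+s_1s_2s_3 .
\]
This vanishes exactly for the three parity patterns in the statement.

Now suppose $g=g(K)\le2$, and apply Section \ref{sec3} to the surface $F\subset V\times\R$ of Lemma \ref{inside}. The rim of every turn is a nontrivial torus knot, so it bounds no disk. By Lemma \ref{count} there are exactly $2g$ turns, and they give a path in $V$ between the two bridges. It does not backtrack, since otherwise we could shorten it, contrary to Lemma \ref{model}. For $g=2$ this is the required expansion.

Conversely, an expansion as in the statement gives a balanced chain of length four without backtracking. Then $g\le2$ by Lemma \ref{model}. The preceding paragraph gives a path of length $2g$ with the same ends and no backtracking. The two paths coincide, so $g=2$.
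\end{proof}

\begin{example}
The list in \cite[Section 5]{EMR} omits the pattern $(1,1,1)$, and it does not allow $m_j=0$. For instance, $[2,3,2,3,2,3,2]=112/71$, so $K(112,71;2,3)$ has genus two. This knot is not on that list. Indeed, $K$ determines $L$ through its torus decomposition. By Schubert's classification \cite[Chapter 12]{BZ} and the uniqueness of the path, $L$ determines $(m_1,m_2,m_3)$ up to reversal. Taking the mirror image replaces $m_j$ by $2-m_j$, which preserves the parities.
\end{example}

\end{document}
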